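\documentclass[11pt,a4paper]{article}
\usepackage{mathtools,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Global existence and blowup for gradient flows\\ on diffeomorphism groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balehowsky, Karlsson, and Modin introduced an $H^k$ gradient flow for image registration on the $H^s$ diffeomorphisms of a closed $n$-manifold, and proved global well-posedness for $k\ge s>2+n/2$. We prove it for all $s>1+n/2$ and $k\ge 1+n/2$ and, if $n\neq4$, for an explicit range of orders below the critical value $1+n/2$. We also show that smooth solutions can blow up. For radial solutions on spheres of revolution of dimension $n\geq 5$, the exact threshold is $k=3$.

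\medskip
\noindent\textbf{AMS 2020:} 58D05 (primary); 35B44, 35F25, 68U10 (secondary)
\end{abstract}

\section{Introduction}

In diffeomorphic image registration one is given two functions on a Riemannian manifold $(M,g)$, a template $I_0$ and a target $I_1$, and looks for a diffeomorphism $\vp$ of moderate distortion that carries the first close to the second. Balehowsky, Karlsson, and Modin~\cite{BaKaMo23} proposed to find $\vp$ by steepest descent for
\begin{equation}\label{eq:energy}
 E(\vp)=\frac12\|I_0\circ\vp^{-1}-I_1\|_{L^2}^2+\frac\sigma2\|\vp_*g-g\|_{L^2}^2,\qquad \sigma\ge0 .
\end{equation}
This leads to the Cauchy problem
\begin{equation}\label{eq:flow}
 \dot\vp=-\nabla E(\vp),\qquad \vp(0)=\vp_0,
\end{equation}
on the group $\cD^s(M)$ of Sobolev diffeomorphisms. The gradient refers to the right-invariant metric with inertia operator $A=(1-\alpha\Delta)^k$, where $\alpha>0$ and $\Delta\le0$ is the Bochner or the Hodge Laplacian on vector fields. With $n=\dim M$ and $k$ a positive integer, their theorem states that \eqref{eq:flow} is locally well posed for $s>2+n/2$, and globally well posed if in addition $k\ge s$.

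How small can $k$ be? Dissipation of energy bounds the velocity in $L^2_tH^k$, and this controls its Lipschitz norm only if $k>1+n/2$. The critical order $1+n/2$ is familiar from neighboring problems. The geodesic equation of the $H^k$ metric is globally well posed above it (cf.~\cite{BrVi17}). For $A=(-\Delta)^k$ on $\R^n$, that equation has radial solutions which blow up for every $1\le k<1+n/2$, by work of Bauer, Habermann, Preston, and Valletta~\cite{BaPrVa25,BaHaPrVa26}. Closer to \eqref{eq:flow} are Moffatt's magnetic relaxation equations. Their global regularity was proved by Beekie, Friedlander, and Vicol~\cite{BeFrVi22} for $k>1+n/2$ and by Bae, Kwon, and Shin~\cite{BaKwSh23} for $k=1+n/2$. We know of no global regularity theorem for general data below the critical order, either for those equations or for \eqref{eq:flow}.

Our first theorem shows that the flow \eqref{eq:flow} remains regular past this barrier.

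\begin{teo}\label{teo:main}
Let $(M,g)$ be a smooth, closed, connected, oriented Riemannian manifold of dimension $n$, and let $I_0,I_1\in C^\infty(M)$. Let $k\ge1$ and $s>1+n/2$ be real numbers.
\begin{enumerate}
\item For every $\vp_0\in\cD^s(M)$, problem \eqref{eq:flow} has a unique maximal solution $\vp\colon[0,T)\to\cD^s(M)$. It depends smoothly on $(t,\vp_0)$.
\item If $T<\infty$, then $\sup_{t<T}\|\vp(t)_*g\|_{L^\infty}=\infty$. In particular, $T$ does not depend on $s$, and smooth data give smooth solutions.
\item We have $T=\infty$ for all data in each of the following cases:
\begin{enumerate}
\item $k\ge 1+\frac n2$;
\item $\sigma=0$ or $n=1$;
\item $2\le n\le10$ and $k>1+\frac n2-\frac{(n-4)^2}{6n+16}$;
\item $n\ge11$ and $k\ge\frac{5n+7}{11}$.
\end{enumerate}
\end{enumerate}
\end{teo}

In dimensions two and three the global result of \cite{BaKaMo23} requires $k\ge4$, whereas Theorem~\ref{teo:main} requires $k>13/7$ and $k>42/17$, respectively. In high dimensions the gain over the critical order is $(n+8)/22$, so it includes more and more integer orders, starting with $(n,k)=(11,6)$.

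Some restriction on $k$ is necessary, and under rotational symmetry we can find the exact one. By a \emph{sphere of revolution} we mean $S^n=\R^n\cup\{\infty\}$ with a smooth metric $g=\Omega(|x|)^2|dx|^2$. Every rotationally symmetric metric on $S^n$ can be written in this way. A diffeomorphism is \emph{radial} if it has the form $x\mapsto\varrho(|x|)x/|x|$ with $\varrho$ increasing.

\begin{teo}\label{teo:radial}
Let $M$ be a sphere of revolution of dimension $n\ge5$, let $I_0,I_1$ be smooth radial functions, and let $\sigma>0$ and $s>1+n/2$.
\begin{enumerate}
\item If $k\ge3$, then $T=\infty$ for every radial $\vp_0\in\cD^s(M)$.
\item Let $1\le k<3$, and let $M$ be the spheroid in $\R^{n+1}$ with semi-axes $1,\dots,1,L$, where $L\ge L_0(n,k)$ is large. Then, for all small $\lambda>0$, the smooth solution starting from the dilation $\vp_0(x)=\lambda x$ blows up at a time $T\le C\lambda^{6-2k}$.
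\end{enumerate}
\end{teo}

Since the flow with $\sigma=0$ is always global, these singularities are caused by the regularization term. For general data we do not determine the optimal order. In particular, the cases $(n,k)=(2,1)$, $(3,1)$, and $(3,2)$ remain open.

Both theorems start from a divergence form of the momentum map computed in~\cite{BaKaMo23}. We use $g$ to identify $2$-tensors with endomorphisms. We write $\one$ for the identity, $B:B'=\tr(B^\top B')$, and $(\nabla v)u=\nabla_uv$, and we denote the $L^2$ adjoint of $\nabla$ by $\nabla^*$.

\begin{prop}\label{prop:stress}
Let $I=I_0\circ\vp^{-1}$ and $h=\vp_*g$. Then \eqref{eq:flow} reads
\begin{equation}\label{eq:stressflow}
 \dot\vp=v\circ\vp,\qquad Av=\nabla^*S+F,
\end{equation}
where $F=(I-I_1)\nabla I_1$ and
\[
 S=\sigma\Big(2h(h-\one)-\tfrac12|h-\one|^2\one\Big)-\tfrac12(I-I_1)^2\one .
\]
\end{prop}

For large $h$ the stress $S$ is close to $\sigma S_0$, where
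\begin{equation}\label{eq:S0}
 S_0=e\,(4P-\one),\qquad e=\tfrac12|h|^2,\qquad P=h^2/|h|^2 .
\end{equation}
Notice that $P$ is positive semi-definite with trace one. Throughout the paper,
\[
 \beta=n+2-2k,
\]
so that $\beta>0$ exactly when $k$ is below the critical order. For $0<\beta<n$, the gradient $\nabla v$ is controlled by the potential $U(x)=\int d(x,y)^{-\beta}e(y)\,d\mu(y)$, while the energy controls only $\int e\,d\mu$. The algebraic form of $S_0$ closes this gap. In case (c) it yields a maximum principle for $U$, and in case (d) an $L^p$ bound for $e$. On the other hand, $\tr S_0=(4-n)e$ is negative for $n\ge5$. A compressed region then tends to contract further, and this is the source of blowup.

Section~\ref{sec:euclid} contains the Euclidean inequalities on which the proofs rest. Section~\ref{sec:sobolev} develops the local theory, following the method of Ebin and Marsden~\cite{EbMa70} as in \cite{BaKaMo23}. Theorem~\ref{teo:main} is proved in Section~\ref{sec:global}, and Theorem~\ref{teo:radial} in Section~\ref{sec:radial}.

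\section{Stress and strain in Euclidean space}\label{sec:euclid}

We first study the model equation $(-\Delta)^kv=\nabla^*S$ on $\R^n$, with $0<\beta\le n$. It gives $\nabla v=\cT_kS$, where
\[
 \widehat{\cT_kS}(\xi)=|\xi|^{-2k}\,\widehat S(\xi)\,\xi\xi^\top .
\]
If $\beta<n$, the Fourier transform of $|x|^{-\beta}$ is a positive multiple of $|\xi|^{\beta-n}$. Hence, for some $c_0>0$ and with $\omega=x/|x|$,
\begin{equation}\label{eq:kernel}
 \cT_kS=c_0\,S*K,\qquad K(x)=\nabla\big(x|x|^{-\beta}\big)=|x|^{-\beta}(\one-\beta\omega\omega^\top).
\end{equation}
Let $\mathcal P$ be the set of symmetric positive semi-definite matrices of trace one. It is the convex hull of the projections $\nu\nu^\top$, $|\nu|=1$.

\subsection{Pointwise inequalities}

By \eqref{eq:S0} and \eqref{eq:kernel}, the matrix $-\cT_kS_0$ is a superposition, with positive weights, of the matrices
\[
 N(P,\omega)=(\one-4P)(\one-\beta\omega\omega^\top),\qquad P\in\mathcal P,\quad|\omega|=1 .
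\]

\begin{lem}\label{lem:pointwise}
The following hold uniformly for $P\in\mathcal P$ and unit vectors $\omega,u$.
\begin{enumerate}
\item If $0<\beta\le1$, then $u\cdot Nu\le1$.
\item If $n\ge11$ and $0<\beta\le(n+8)/11$, there are $p>n/(n-\beta)$ and $\delta>0$ such that $4p\,u\cdot Nu\le\tr N-\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Both inequalities are affine in $P$, so we may take $P=\nu\nu^\top$. With $x=\nu\cdot u$ and $y=\omega\cdot u$,
\[
 u\cdot Nu=1-4x^2-\beta y^2+4\beta(\nu\cdot\omega)xy .
\]
For $0\le\beta\le1$ we have $4\beta|xy|\le4x^2+\beta y^2$, which gives (1).

For (2), put $\beta_*=(n+8)/11$ and $\theta=(n-\beta_*)/(4n)=(5n-4)/(22n)$. By compactness it is enough to show that
\begin{equation}\label{eq:theta}
 u\cdot Nu<\theta\tr N,
\end{equation}
since we can then take $p$ slightly larger than $1/(4\theta)$. As \eqref{eq:theta} is affine in $\beta$, only $\beta=0$ and $\beta=\beta_*$ need to be checked. With $z=1-(\nu\cdot\omega)^2\in[0,1]$ we have $\tr N=n-4+3\beta-4\beta z$. In both cases, therefore,
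\[
 \theta\tr N\ge\theta(n-4-\beta_*)=\frac{(5n-4)(10n-52)}{242n}>1 .
\]
This settles $\beta=0$.

Let $\beta=\beta_*$, and choose a plane containing $\omega$ and $\nu$. On its orthogonal complement $N$ is the identity. On the plane, in a suitable orthonormal basis starting with $\omega$, the symmetric part of $N$ is
\[
 \begin{pmatrix}(\beta-1)(3-4z)&2(\beta-2)\sqrt{z(1-z)}\\ 2(\beta-2)\sqrt{z(1-z)}&1-4z\end{pmatrix}.
\]
Its larger eigenvalue is
\[
 \lambda_+=\tfrac32\beta-1-2\beta z+\sqrt{(\tfrac32\beta-2)^2+2\beta(2-\beta)z}.
\]
Since $\beta_*>8/5$, the square root is at most $\frac32\beta-2+\beta z$. Thus $\lambda_+\le3\beta-3-\beta z$. Using $4\theta<1$ we obtain
\[
 \theta\tr N-\lambda_+\ge\theta(n-4+3\beta_*)-3(\beta_*-1)=\frac{4n^2+42n+80}{242n}>0. \qedhere
\]
\end{proof}

\subsection{Weighted positivity}

The operator $\cT_k$ is non-negative on $L^2$. We need a quantitative version with the weight $|y|^{-\beta}$. Positivity with a singular weight is an idea from Maz'ya's work on boundary regularity (cf.~\cite{Ei00}). Our proof uses Schoenberg's positive definite kernel~\cite{Sc38}.

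\begin{lem}\label{lem:positivity}
Let $0<\beta<1$. Let $S_0=e(4P-\one)$, where $e\ge0$ is bounded with compact support and $P$ takes values in $\mathcal P$. Then
\[
 \int|y|^{-\beta}S_0:(S_0*K)\,dy\ \ge\ \kappa_0\Big(\int|y|^{-\beta}e\,dy\Big)^2,\qquad
 \kappa_0=\frac{(n-4)^2-(n+8)\beta}{2n}.
\]
\end{lem}

\begin{proof}
The function $Q(y,z)=\tr\big(S_0(y)S_0(z)K(y-z)\big)$ is symmetric. So the left-hand side equals
\begin{equation}\label{eq:split}
 \frac12\iint|y|^{-\beta}|z|^{-\beta}\big(\Gamma(y,z)+|y-z|^\beta\big)Q(y,z)\,dy\,dz,
\end{equation}
where, for some $c>0$,
\[
 \Gamma(y,z)=|y|^\beta+|z|^\beta-|y-z|^\beta
 =c\int\frac{(\exp(-i\zeta\cdot y)-1)(\exp(i\zeta\cdot z)-1)}{|\zeta|^{n+\beta}}\,d\zeta .
\]
By Cauchy--Schwarz, the integral of the absolute value is at most $C|y|^{\beta/2}|z|^{\beta/2}$, so Fubini's theorem applies. Put $B_\zeta(z)=(\exp(i\zeta\cdot z)-1)|z|^{-\beta}S_0(z)$. By Plancherel's theorem, the contribution of $\Gamma$ to \eqref{eq:split} is a positive multiple of
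\[
 \iint|\widehat{B_\zeta}(\xi)\xi|^2\,|\xi|^{-2k}|\zeta|^{-n-\beta}\,d\xi\,d\zeta\ge0 .
\]

For the other term we use the inequality
\[
 (4P-\one)\omega\cdot(4P'-\one)\omega\le1+8P:P',\qquad P,P'\in\mathcal P,\quad |\omega|=1 .
\]
It is affine in each of $P$ and $P'$. For $P=\nu\nu^\top$ and $P'=\nu'\nu'^\top$ it reads $16txx'\le4x^2+4x'^2+8t^2$, where $t=\nu\cdot\nu'$, $x=\nu\cdot\omega$, and $x'=\nu'\cdot\omega$. This holds because $4x^2+4x'^2\ge8|xx'|\ge8(xx')^2$. Consequently,
\[
 |y-z|^\beta Q(y,z)\ge e(y)e(z)\big[(16-8\beta)P(y):P(z)+n-8-\beta\big].
\]
Let $\bar P$ be the mean of $P$ with respect to the measure $|y|^{-\beta}e\,dy$. The mean of $P(y):P(z)$ with respect to the product measure is $|\bar P|^2\ge1/n$. Since $(16-8\beta)/n+n-8-\beta=2\kappa_0$, the lemma follows.
\end{proof}

\subsection{Radial stresses}

Now let $n\ge5$. Write $B_r$ for the ball of radius $r$ about the origin and $\chi_r$ for its indicator function. Define
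\[
 u_r(y)=\fint_{B_r}|x-y|^{-\beta}dx\quad(k>1),\qquad u_r=r^{-n}\chi_r\quad(k=1),\qquad G(r,\rho)=\fint_{B_\rho}u_r .
\]
The function $G$ is essentially the radial Green function that is computed in \cite{BaPrVa25,BaHaPrVa26}, but we need only its elementary properties. It is symmetric and homogeneous of degree $-\beta$. The function $u_r$ is non-negative, radial, and non-increasing, and $\rho\,\partial_\rho G=n(u_r-G)$. Hence
\begin{equation}\label{eq:G}
 c\max(r,\rho)^{-\beta}\le G\le C\max(r,\rho)^{-\beta},\qquad 0\le-\rho\,\partial_\rho G\le nG .
\end{equation}

The radial field $\xi_r(y)=G(r,|y|)y$ has divergence $nu_r$. It is therefore a positive constant times the convolution of $r^{-n}\chi_r$ with $x|x|^{-\beta}$. By duality, every bounded, compactly supported, symmetric matrix field $S$ satisfies
\begin{equation}\label{eq:dual}
 \fint_{B_r}\tr\cT_kS=c\int S:\nabla\xi_r\,dy,\qquad\text{and}\qquad |\nabla\xi_r(y)|\le CG(r,|y|).
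\end{equation}

Let $a,b$ be bounded functions of $\rho=|y|\in(0,2)$. Let $\Sigma(a,b)$ be the field $S_0$ of \eqref{eq:S0}, extended by zero outside $B_2$, when $h$ has the eigenvalue $a^2$ in the radial direction and $b^2$ in the tangential directions. Put
\begin{align*}
 W_a(r)&=-\int_0^2a^4\big((n-4)G-3\rho\,\partial_\rho G\big)\rho^{n-1}d\rho,\\
 W_b(r)&=-(n-1)\int_0^2(\rho b)^4\,\partial_\rho(\rho^{n-4}G)\,d\rho,\\
 X(r)&=\int_0^2a^4\max(r,\rho)^{-\beta}\rho^{n-1}d\rho .
\end{align*}

\begin{lem}\label{lem:radialmodel}
With positive constants depending only on $n$ and $k$,
\[
 \fint_{B_r}\tr\cT_k\Sigma(a,b)=c\,(W_a+W_b),\qquad -CX\le W_a\le-cX .
\]
If $k\ge3$, then also $W_a'\ge0$ and $|W_b|+r|W_b'|\le C\sup(\rho b)^4$.
\end{lem}

\begin{proof}
The trace of $\Sigma$ is $\frac{4-n}2(a^4+(n-1)b^4)$, and its radial eigenvalue is $\Sigma_{\rm rad}=\frac32a^4-\frac{n-1}2b^4$. Since $\Sigma:\nabla\xi_r=G\tr\Sigma+\rho\,\partial_\rho G\,\Sigma_{\rm rad}$, the first two claims follow from \eqref{eq:dual} and \eqref{eq:G}.

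Let $k\ge3$ and $D_k=\tr\cT_k\Sigma(a,0)$. Then $-\Delta D_k=D_{k-1}$. The first two claims, applied with $k-1$ in place of $k$, give $\int_{B_r}D_{k-1}\le0$. By the divergence theorem the radial function $D_k$ is non-decreasing. So are its means over the balls $B_r$, and hence $W_a'\ge0$.

Finally, with $\Psi=G(1,\cdot)$,
\[
 \rho^{n-4}G=\rho^{2k-6}\,\Psi(r/\rho),\qquad r\partial_r(\rho^{n-4}G)=n\rho^{2k-6}\,(u_1-\Psi)(r/\rho).
\]
The functions $\Psi$ and $u_1$ are bounded and monotone, and they are $C^1$ because $\beta<n-1$. The factor $\rho^{2k-6}$ is bounded and monotone on $(0,2)$. So the total variation of both expressions over $0<\rho<2$ is bounded independently of $r$. This proves the last claim.
\end{proof}

\section{Sobolev setting and local theory}\label{sec:sobolev}

We return to the manifold $M$ and fix $s>1+n/2$.

\subsection{Background}

The following known results will be used.
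\begin{enumerate}
\item[(F1)] $\cD^s(M)$ is a Hilbert manifold and a topological group. Composition on the left with a smooth function is a smooth operation on $H^{s-1}$, and multiplication $H^{s-1}\times H^r\to H^r$ is bounded for $|r|\le s-1$. The map $R_\vp u=u\circ\vp$ is an isomorphism of $H^r$ for $0\le r\le s$, and thus by duality for $1-s\le r\le s$. See \cite{EbMa70,InKaTo13}.
\item[(F2)] The flow of a vector field in $L^1([0,T],\X^s(M))$ is a continuous curve $[0,T]\to\cD^s(M)$. See \cite{BrVi17}.
\item[(F3)] If $\Phi$ is smooth, then $\|\Phi(\cdot,u)\|_{H^{s-1}}\le C(1+\|u\|_{H^{s-1}})$, where $C$ depends on $\|u\|_\infty$. If $\psi,v\in C([0,T),H^s)$ satisfy $\partial_t\psi+d\psi(v)=0$, the Kato--Ponce estimate gives
\[
 \|\psi(t)\|_{H^s}\le C\|\psi(0)\|_{H^s}+C\int_0^t\big(\|v\|_{C^1}\|\psi\|_{H^s}+\|\psi\|_{C^1}\|v\|_{H^s}\big)\,dt' .
\]
See \cite{Ta11}.
\item[(F4)] $A^{-1}$ is a classical pseudodifferential operator with principal symbol $(\alpha|\xi|^2)^{-k}$, see \cite{Se67}. The kernel of a classical operator $B$ of order $m$ is smooth off the diagonal. It is $O(d(x,y)^{-n-m})$ if $-n<m<0$, it is $O(1+|\log d(x,y)|)$ if $m=-n$, and it is bounded if $m<-n$. For $m\le0$ and $0<\gamma<1$,
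\begin{equation}\label{eq:log}
 \|Bu\|_\infty\le C(1+\|u\|_\infty)\log(2+\|u\|_{C^\gamma}).
\end{equation}
See \cite{Ta11}.
\end{enumerate}

\subsection{The gradient as a smooth vector field}

\begin{proof}[Proof of Proposition~\ref{prop:stress}]
A smooth variation $\dot\vp=\xi\circ\vp$ induces $\dot I=-\xi\cdot\nabla I$ and $\dot h=-\nabla_\xi h-(\nabla\xi)^\top h-h\nabla\xi$. Moreover,
\[
 (I-I_1)\nabla I=\tfrac12\nabla(I-I_1)^2+F,\qquad (h-\one):\nabla_\xi h=\tfrac12\,\xi\cdot\nabla|h-\one|^2 .
\]
Integration by parts therefore gives
\[
 dE_\vp(\xi\circ\vp)=-\int_M(S:\nabla\xi+F\cdot\xi)\,d\mu .
\]
After a change of variables, $E(\vp)$ is the integral of a smooth function of the $1$-jet of $\vp$. So $E$ is smooth on $\cD^s(M)$, and the formula extends by density. This is \eqref{eq:stressflow}.
\end{proof}

The next lemma requires no relation between $s$ and $k$, because we invert only an operator of order two. Its treatment of fractional powers through resolvents follows the idea of \cite{BaBrHaMi22}.

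\begin{lem}\label{lem:smooth}
For $k\ge1$, the map $\vp\mapsto\big(A^{-1}(\nabla^*S+F)\big)\circ\vp$ is a smooth vector field on $\cD^s(M)$.
\end{lem}

\begin{proof}
We work in an exponential chart centered at a smooth diffeomorphism, and identify the bundles $\vp^*TM$ by parallel transport. Write $B_\vp=R_\vp BR_\vp^{-1}$ for an operator $B$, and put $H=1-\alpha\Delta$. The vector field is
\[
 H_\vp^{-1}\,(H^{1-k})_\vp\,\big((\nabla^*)_\vp(S\circ\vp)+F\circ\vp\big).
\]
Since $h\circ\vp=(d\vp\,d\vp^\top)^{-1}$ and $I\circ\vp=I_0$, both $S\circ\vp$ and $F\circ\vp$ are smooth functions of the $1$-jet of $\vp$. They depend smoothly on $\vp$ in $H^{s-1}$.

If $B$ is a differential operator of order at most one, then so is $B_\vp$, and its coefficients are smooth functions of the $1$-jet of $\vp$. By (F1), $B_\vp$ depends smoothly on $\vp$ as an operator $H^s\to H^{s-1}$ and as an operator $H^{s-1}\to H^{s-2}$. Thus the expression in parentheses is smooth with values in $H^{s-2}$. As $H$ is a sum of products of two such operators, the isomorphism $H_\vp\colon H^s\to H^{s-2}$ is smooth in $\vp$, and so is its inverse. This proves the lemma for integer $k$.

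It remains to show that, for $0<\theta<1$, the operator
\[
 (H^{-\theta})_\vp=\frac{\sin\pi\theta}{\pi}\int_0^\infty\lambda^{-\theta}(\lambda+H_\vp)^{-1}d\lambda
\]
on $H^{s-2}$ is smooth in $\vp$. Fix $\vp$. By the spectral theorem and (F1), the resolvent $Z_\lambda=(\lambda+H_\vp)^{-1}$ has norm at most $C/(1+\lambda)$ on $H^{s-2}$, and at most $C$ from $H^{s-2}$ to $H^s$. For a small operator $B\colon H^s\to H^{s-2}$,
\[
 (\lambda+H_\vp+B)^{-1}=\sum_{j\ge0}Z_\lambda(-BZ_\lambda)^j,
\]
and the $j$th term has norm at most $C^{j+1}\|B\|^j/(1+\lambda)$ on $H^{s-2}$. Integrating term by term, we see that the integral is an analytic function of $H_\vp$.
\end{proof}

By the Picard--Lindel\"of theorem there is a unique maximal solution $\vp\colon[0,T)\to\cD^s(M)$, and it depends smoothly on $(t,\vp_0)$. Its velocity $v$ belongs to $C([0,T),\X^s(M))$. We next give a continuation criterion in the manner of Beale, Kato, and Majda~\cite{BeKaMa84}.

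\begin{lem}\label{lem:continuation}
If $T<\infty$, then $e$ is unbounded on $[0,T)\times M$.
\end{lem}

\begin{proof}
Suppose that $e$ is bounded. Embed $M$ isometrically in a Euclidean space and view $\psi=\vp^{-1}$ as a vector-valued function. Then $h=d\psi^\top d\psi$, so $\psi$ is bounded in $C^1$. Also, $S$ and $F$ are smooth functions of $(x,\psi,d\psi)$ that are polynomial in $d\psi$.

Put $y=2+\|\psi\|_{H^s}$. By (F3), $\|S\|_{H^{s-1}}+\|F\|_{H^{s-1}}\le Cy$. Hence $\|v\|_{H^s}\le Cy$, and \eqref{eq:log} gives $\|v\|_{C^1}\le C\log y$. Since $\partial_t\psi+d\psi(v)=0$, we get from (F3) that
\[
 y(t)\le C+C\int_0^ty\log y\,dt'.
\]
So $y$ and $\|v\|_{H^s}$ are bounded on $[0,T)$. By (F2), $\vp(t)$ converges in $\cD^s(M)$ as $t\to T$, which contradicts maximality.
\end{proof}

\section{Global existence of the gradient flow}\label{sec:global}

From now on, constants may depend on $(M,g)$, $I_0$, $I_1$, $\alpha$, $\sigma$, $k$, and an upper bound for $E(\vp_0)$. Since $\frac d{dt}E=-\langle Av,v\rangle\le0$, we have
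\begin{equation}\label{eq:apriori}
 \sigma\int_Me\,d\mu+\|S\|_{L^1}+\|\nabla A^{-1}F\|_\infty\le C .
\end{equation}
For the last term we used that $F$ is bounded and that $\nabla A^{-1}$ has negative order.

The covariant derivative of $h$ along a trajectory is $-(\nabla v)^\top h-h\nabla v$. With $J$ the Jacobian of $\vp$, it follows that
\begin{equation}\label{eq:evolution}
 \partial_t\log(e\circ\vp)=-4(P:\nabla v)\circ\vp,\qquad
 \partial_t\big((e\circ\vp)J\big)=-\big((S_0:\nabla v)\circ\vp\big)J .
\end{equation}
Let $\Lambda(t)$ be the maximum of $-u\cdot\nabla_uv$ over all unit tangent vectors $u$. Then
\begin{equation}\label{eq:growth}
 \log\|e(t)\|_\infty\le\log\|e(0)\|_\infty+4\int_0^t\Lambda\,dt'.
\end{equation}
By Lemma~\ref{lem:continuation}, it is therefore enough to bound $\Lambda$ from above on bounded time intervals.

In the next three lemmata we assume that $\sigma>0$ and $0<\beta<n$. We put
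\[
 U(x)=\int_Md(x,y)^{-\beta}e(y)\,d\mu(y),\qquad \bar U=\max_MU .
\]
The function $U$ is continuous in $(t,x)$.

\begin{lem}\label{lem:representation}
Let $c_1=c_0\sigma\alpha^{-k}$. For every $\ve>0$,
\[
 \Big|\nabla v(x)+c_1\int_Md(x,y)^{-\beta}e(y)\,N\big(P(y),\omega\big)\,d\mu(y)\Big|\le\ve U(x)+C_\ve .
\]
Here $\omega\in T_xM$ is the direction of the minimizing geodesic to $y$, which is unique for almost every $y$, and $P(y)$ is transported to $x$ along it. In particular, $|\nabla v|\le C(1+U)$.
\end{lem}

\begin{proof}
The operator $\nabla A^{-1}\nabla^*$ has order $\beta-n$. In an orthonormal frame, its principal symbol is that of $\alpha^{-k}\cT_k$. Fix $0<\eta<\min(1,\beta)$. By \eqref{eq:kernel} and (F4), its kernel is
\[
 S\mapsto c_0\alpha^{-k}d^{-\beta}S(\one-\beta\omega\omega^\top)
\]
up to an error $O(d^{\eta-\beta})$. Now use $d^{\eta-\beta}\le\ve d^{-\beta}+C_\ve$, the bound $|S-\sigma S_0|\le C(1+\sqrt e)\le\ve e+C_\ve$, and \eqref{eq:apriori}.
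\end{proof}

\begin{lem}\label{lem:high}
If $n\ge11$ and $\beta\le(n+8)/11$, then $\bar U$ grows at most exponentially in time.
\end{lem}

\begin{proof}
Take $p$ and $\delta$ from Lemma~\ref{lem:pointwise}. Since $P(x)\in\mathcal P$, that lemma gives $4p\,P(x):N-\tr N\le-\delta$ for all $N=N(P(y),\omega)$. Lemma~\ref{lem:representation}, with $\ve$ small, then yields the pointwise bound
\[
 \Div v-4p\,P:\nabla v\le-c_1\delta U+C(\ve U+C_\ve)\le C .
\]
By \eqref{eq:evolution},
\[
 \frac d{dt}\int_Me^p\,d\mu=\int_Me^p\,(\Div v-4p\,P:\nabla v)\,d\mu\le C\int_Me^p\,d\mu .
\]
As $p>n/(n-\beta)$, H\"older's inequality gives $\bar U\le C\|e\|_{L^p}$.
\end{proof}

\begin{lem}\label{lem:low}
If $\beta<1$ and $\beta<(n-4)^2/(3n+8)$, then $\bar U$ is bounded on $[0,T)$.
\end{lem}

\begin{proof}
The second hypothesis says that $\kappa_0>\beta$. Fix a trajectory $x(t)=\vp(t,x_0)$ and let
\[
 \cU(t)=U(t,x(t))=\int_Md\big(x(t),\vp(t,y_0)\big)^{-\beta}\,\big((e\circ\vp)J\big)(t,y_0)\,d\mu(y_0).
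\]
The logarithm of the length of a transported curve decreases at rate at most $\Lambda$. The same is therefore true for the distance between two trajectories. By \eqref{eq:evolution}, the upper right Dini derivative of $\cU$ satisfies
\begin{equation}\label{eq:dini}
 D^+\cU\le\beta\Lambda\,\cU-\int_Md(x,y)^{-\beta}(S_0:\nabla v)(y)\,d\mu(y).
\end{equation}
Lemmata~\ref{lem:pointwise} and~\ref{lem:representation} give $\Lambda\le(c_1+\ve)\bar U+C_\ve$.

Next, insert the formula of Lemma~\ref{lem:representation} for $\nabla v(y)$ into the integral in \eqref{eq:dini}. Up to an error $C(\ve\bar U+C_\ve)\bar U$, we obtain a double integral over $(y,z)$ whose integrand is bounded by
\[
 C\,d(x,y)^{-\beta}d(y,z)^{-\beta}e(y)e(z).
\]
Let $B$ be the ball of small radius $\rho$ about $x$. If $(y,z)\notin B\times B$, one of these two distances is at least $\rho/2$. By \eqref{eq:apriori}, this region contributes at most $C_\rho\bar U$.

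On $B\times B$ we use normal coordinates at $x$ and the frame that is parallel along the rays from $x$. Distances, directions, parallel transports, and the volume form then agree with the Euclidean ones up to relative errors $O(\rho)$, uniformly in $x$. Replacing them by the Euclidean ones costs at most $C\rho\bar U^2$. By Lemma~\ref{lem:positivity}, the resulting integral is at least
\[
 c_1\kappa_0\Big(\int_B|y|^{-\beta}e\,dy\Big)^2,\qquad\text{where}\quad \Big|\int_B|y|^{-\beta}e\,dy-\cU\Big|\le C\rho\bar U+C_\rho .
\]
Taking $\rho$ small and renaming $\ve$, we conclude that for every $\ve>0$
\begin{equation}\label{eq:riccati}
 D^+\cU\le c_1\big(\beta\bar U^2-\kappa_0\,\cU^2\big)+\ve\bar U^2+C_\ve ,
\end{equation}
with $C_\ve$ independent of the trajectory.

Fix $\ve<c_1(\kappa_0-\beta)$, and choose $U_*>\bar U(0)$ with $(c_1(\kappa_0-\beta)-\ve)U_*^2>C_\ve$. Suppose that $\bar U$ reaches $U_*$ for the first time at $t_0$, and take a trajectory with $\cU(t_0)=U_*$. By \eqref{eq:riccati} and continuity, $D^+\cU<0$ on an interval ending at $t_0$. So $\cU>U_*$ shortly before $t_0$, which is a contradiction.
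\end{proof}

These estimates combine to give the first theorem.

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Parts (1) and (2) follow from Lemmata~\ref{lem:smooth} and~\ref{lem:continuation}. We turn to part (3).

Let $k\ge1+n/2$. The kernel of $\nabla A^{-1}\nabla^*$ is then $O(1+|\log d|)$. Splitting the integral at distance $\rho\le1/2$ gives
\[
 \|\nabla v\|_\infty\le C+C|\log\rho|\,\|S\|_{L^1}+C\rho^{1/2}\|S\|_\infty .
\]
With $\rho=(2+\|e\|_\infty)^{-2}$ we obtain
\begin{equation}\label{eq:loglip}
 \Lambda\le C\log(2+\|e\|_\infty).
\end{equation}
By \eqref{eq:growth}, $\|e\|_\infty$ grows at most doubly exponentially, so $T=\infty$. (A logarithmic inequality also settles the endpoint in \cite{BaKwSh23}.)

If $\sigma=0$, then $S$ is bounded and $\|S\|_{C^1}\le C(1+\|e\|_\infty^{1/4})$. So \eqref{eq:loglip} follows from \eqref{eq:log} for every $k\ge1$.

We may now assume $\sigma>0$ and $\beta>0$. Let $n=1$. If $k>1$, then $N=-3(1-\beta)<0$, and Lemma~\ref{lem:representation} gives $\Lambda\le C$. If $k=1$, then
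\[
 v'=\alpha^{-1}(S-A^{-1}S)+(A^{-1}F)' .
\]
Here $S$ is bounded below, and $A^{-1}S$ is bounded by \eqref{eq:apriori} and (F4). Again $\Lambda\le C$.

In case (c) we have $\beta<(n-4)^2/(3n+8)<1$, and Lemma~\ref{lem:low} applies. In case (d) we have $\beta\le(n+8)/11$, and Lemma~\ref{lem:high} applies. In both cases $\Lambda\le C(1+\bar U)$ is bounded on bounded time intervals, so $T=\infty$.
\end{proof}

\section{Gradient flow on radial diffeomorphisms}\label{sec:radial}

We now work in the setting of Theorem~\ref{teo:radial}. By Theorem~\ref{teo:main} we may assume $\beta>0$. By uniqueness, a solution with radial datum commutes with $O(n)$. So it remains radial, and $v=w(t,r)x$ with $r=|x|$.

In geodesic polar coordinates about the origin, $g=dq^2+R(q)^2g_{S^{n-1}}$ with $0\le q\le\ell$. Let $f(t,r)$ be the $q$-coordinate of $\vp(t)^{-1}(x)$. The radial and tangential eigenvalues of $h$ are $\Omega^{-2}a^2$ and $\Omega^{-2}b^2$, where
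\[
 a=\partial_rf>0,\qquad b=R(f)/r\le C/r .
\]
We define $W_a$, $W_b$, and $X$ from these functions as in Section~\ref{sec:euclid}. A prime denotes $\partial_r$. Along a trajectory $f$ is constant, and
\begin{equation}\label{eq:radialevolution}
 \frac d{dt}\log r=w,\qquad \frac d{dt}\log(ra)=-rw' .
\end{equation}

\subsection{The radial velocity}

Fix $0<\eta<\min(1,\beta)$, and if $k<3$ assume also that $\eta<6-2k$. Put
\[
 Y(r)=\int_0^2a^4\max(r,\rho)^{\eta-\beta}\rho^{n-1}d\rho .
\]
By \eqref{eq:apriori} we have $\int_0^2a^4\rho^{n-1}d\rho\le C$. Hence, for $r\le1$ and every $\ve>0$,
\begin{equation}\label{eq:XY}
 r^2X\le Y\le\ve X+C_\ve .
\end{equation}

\begin{lem}\label{lem:radialvelocity}
There is $c_2>0$ such that $\Omega^nw=c_2(W_a+W_b)+\cE$ for $0<r\le1$, where
\[
 |\cE|\le C(Y+r^{\eta+2k-6})\quad\text{if }k<3,\qquad |\cE|+r|\cE'|\le C(1+Y)\quad\text{if }k\ge3 .
\]
\end{lem}

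\begin{proof}
In the orthonormal frame $\Omega^{-1}\partial_i$, the principal symbol of $\nabla A^{-1}\nabla^*$ is $\alpha^{-k}\Omega^{2k-2}$ times that of $\cT_k$. So (F4) and \eqref{eq:apriori} give, for $|x|\le1$,
\[
 \Omega^n\Div v=\alpha^{-k}\tr\cT_k(\chi_2\Omega^{n+2k-2}S)+O\Big(1+\int_{B_2}|x-y|^{\eta-\beta}|S|\,dy\Big).
\]
On $B_2$ we have $\Omega=\Omega(0)+O(\rho^2)$, $b\le C/\rho$, and $a^2\le\rho^2a^4+\rho^{-2}$. It follows that $|S|\le C(a^4+\rho^{-4})$ and that, for some $c>0$,
\[
 \chi_2\Omega^{n+2k-2}S=c\,\Sigma(a,b)+S_1,\qquad|S_1|\le C\rho^2(a^4+\rho^{-4}).
\]

The function $\Omega^n\Div v$ is the Euclidean divergence of $\Omega^nwx$, so its mean over $B_r$ is $n\Omega^nw$. We apply Lemma~\ref{lem:radialmodel} to $\Sigma$ and \eqref{eq:dual} to $S_1$. For the remainder we use $\fint_{B_r}|x-y|^{\eta-\beta}dx\le C\max(r,|y|)^{\eta-\beta}$. This gives the stated formula, with
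\begin{equation}\label{eq:error}
 |\cE|\le C+C\int_0^2(a^4+\rho^{-4})\max(r,\rho)^{\eta-\beta}\rho^{n-1}d\rho .
\end{equation}
Since $n\ge5$ and $n-4-\beta=2k-6$, the term $\rho^{-4}$ contributes $O(r^{\eta+2k-6})$ if $k<3$, and $O(1)$ if $k\ge3$.

If $k\ge3$, then $\beta<n-1$. For $\gamma=\beta$ and $\gamma=\beta-\eta$, the mean of $|x-y|^{-\gamma}$ over the sphere $|y|=\rho$ is then at most $C\max(|x|,\rho)^{-\gamma}$. So the error terms obey the bound \eqref{eq:error} even before we average over $B_r$. Their sum is $n\cE+r\cE'$, and the estimate for $r\cE'$ follows.
\end{proof}

\subsection{Global existence for \texorpdfstring{$k\ge3$}{k at least 3}}

\begin{proof}[Proof of Theorem~\ref{teo:radial}, part (1)]
By Lemmata~\ref{lem:radialmodel} and~\ref{lem:radialvelocity}, the inequalities \eqref{eq:XY}, and $r\Omega'=O(r^2)$, we have for $0<r\le1$
\begin{equation}\label{eq:wbounds}
 -C(1+X)\le w\le C-cX,\qquad -rw'\le C(1+Y).
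\end{equation}
The same estimates hold on the other hemisphere after the substitution $r\to1/r$, $f\to\ell-f$. This substitution leaves the functions
\[
 Z_\gamma=\min(r,1/r)^\gamma\,ra,\qquad \gamma\geq0,
\]
unchanged. They are bounded at $t=0$.

Suppose that $T<\infty$, and let $C_T$ denote constants that may also depend on $T$ and $\vp_0$. Take $\gamma=\eta/8$. Along a trajectory in $r\le1$, it follows from \eqref{eq:radialevolution}, \eqref{eq:wbounds}, and \eqref{eq:XY} that
\[
 \frac d{dt}\log Z_\gamma=\gamma w-rw'\le-c\gamma X+C(1+Y)\le C .
\]
By symmetry, this bound holds for almost every $t$ along every trajectory other than the poles. So $Z_\gamma\le C_T$, and consequently, on both hemispheres,
\[
 Y\le C_T\int_0^2\rho^{2k-7+\eta-4\gamma}d\rho\le C_T .
\]
Repeating the argument with $\gamma=0$, we now get $ra\le C_T$. Since $a=\partial_\rho f$ and $0\le f\le\ell$,
\[
 X\le\int_0^2(\rho a)^3\rho^{2k-6}\,\partial_\rho f\,d\rho\le C_T .
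\]
The endomorphism $\nabla v$ is symmetric, with eigenvalues $(1+r\Omega'/\Omega)w$ and $(1+r\Omega'/\Omega)w+rw'$. So \eqref{eq:wbounds} gives $\Lambda\le C_T$. In view of \eqref{eq:growth}, this contradicts Lemma~\ref{lem:continuation}.
\end{proof}

\subsection{Blowup for \texorpdfstring{$k<3$}{k less than 3}}

We show that, if the solution persisted, a fixed region of the spheroid would be contracted to a point. The scenario is modeled on equivariant blowup for the harmonic map heat flow~\cite{CoGh89}. The proof is an iteration over level sets in the style of De Giorgi.

\begin{proof}[Proof of Theorem~\ref{teo:radial}, part (2)]
Put $\kappa=6-2k>\eta$. The dilation $\vp_0$ is conformal, so $\int_Me^{n/4}d\mu$ is independent of $\lambda$ at $t=0$. As $n>4$, the energy $E(\vp_0)$ is bounded uniformly in $\lambda$. Hence none of our constants depends on $\lambda$.

\emph{Step 1: the velocity points inward.} On the spheroid, $R$ increases from $0$ to $1$ on $[0,\ell/2]$ and decreases on $[\ell/2,\ell]$, and $\ell\ge2L$. Fix a time, and let $r\le1$ satisfy $f(r)\ge3\ell/4$. Define $\rho_1<r$ by $f(\rho_1)=\ell/2$. We integrate by parts in $W_b$. The boundary term is non-positive, and $R(f)$ decreases for $\rho>\rho_1$. So, by \eqref{eq:G},
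\[
 W_b(r)\le(n-1)\int_0^{\rho_1}\rho^{n-4}G\;\partial_\rho\big(R(f)^4\big)\,d\rho\le C\rho_1^{n-4}r^{-\beta}.
\]
On the other hand, H\"older's inequality gives
\[
 X(r)\ge r^{-\beta}\Big(\int_{\rho_1}^ra\,d\rho\Big)^4\Big(\int_{\rho_1}^\infty\rho^{-(n-1)/3}d\rho\Big)^{-3}\ge c\,\ell^4\rho_1^{n-4}r^{-\beta}.
\]
The constants in these two estimates, and in $W_a\le-cX$, depend only on $n$ and $k$. We can therefore choose $L_0(n,k)$ so that $W_a+W_b\le\frac12W_a$ when $L\ge L_0$. Lemma~\ref{lem:radialvelocity} and \eqref{eq:XY} then yield
\begin{equation}\label{eq:inward}
 w(r)\le-cX(r)+Cr^{\eta-\kappa}.
\end{equation}

\emph{Step 2: an inequality for the level sets.} Define $r(q,t)$ by $f(t,r(q,t))=q$. For $r\le\tilde r\le1$, H\"older's inequality gives
\[
 X(r)\ge\int_r^{\tilde r}a^4\rho^{3-\kappa}d\rho\ge\big(f(\tilde r)-f(r)\big)^4\Big(\int_0^{\tilde r}\rho^{\kappa/3-1}d\rho\Big)^{-3}.
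\]
The last integral is finite because $k<3$. Combining this with \eqref{eq:radialevolution} and \eqref{eq:inward}, we obtain
\begin{equation}\label{eq:levels}
 \partial_t\log r(q,t)\le-c(\tilde q-q)^4\,r(\tilde q,t)^{-\kappa}+C\,r(q,t)^{\eta-\kappa}
\end{equation}
whenever $3\ell/4\le q\le\tilde q<\ell$ and $r(\tilde q,t)\le1$.

\emph{Step 3: iteration.} For $j\ge0$ put
\[
 q_j=\tfrac34\ell+2^{-j-3}\ell,\qquad r_0=2\,r(q_0,0),\qquad r_j=2^{-4j/\eta}r_0 .
\]
Then $r_0$ is a fixed multiple of $\lambda$, so we may assume that it is small. Also, $(q_j-q_{j+1})^4=c(r_j/r_0)^\eta$. Taking $q=\tilde q=q_0$ in \eqref{eq:levels}, we see that $r(q_0,t)$ needs at least the time $t_*=c\,r_0^{\kappa-\eta}$ to grow from $r_0/2$ to $r_0$.

Let $t_0=0$ and $t_{j+1}=t_j+C_*r_0^\eta r_j^{\kappa-\eta}$, with $C_*$ a large constant. We claim that
\begin{equation}\label{eq:induction}
 r(q_j,t)\le r_j\qquad\text{for }t_j\le t<\min(T,t_*).
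\end{equation}
The case $j=0$ has just been proved. Assume the claim for $j$. At any time in this interval at which $r(q_{j+1},t)\ge r_{j+1}$, inequality \eqref{eq:levels} gives
\[
 \partial_t\log r(q_{j+1},t)\le(C-c\,r_0^{-\eta})\,r_j^{\eta-\kappa}\le-\tfrac c2\,r_0^{-\eta}r_j^{\eta-\kappa},
\]
provided $r_0$ is small, independently of $j$. At time $t_j$ we have $r(q_{j+1},t_j)\le r_j=2^{4/\eta}r_{j+1}$. So, if $C_*$ is large enough, $r(q_{j+1},t)$ is at most $r_{j+1}$ by the time $t_{j+1}$, and it cannot rise above that value afterwards. This proves \eqref{eq:induction}.

The times $t_j$ increase to a limit $t_\infty\le Cr_0^\kappa$, and $t_\infty<t_*$ when $\lambda$ is small. If $T>t_\infty$, then $r(3\ell/4,t_\infty)\le r_j$ for every $j$. Thus $\vp(t_\infty)$ maps the sphere $\{q=3\ell/4\}$ to the origin, which is impossible for a diffeomorphism. Hence $T\le t_\infty\le C\lambda^{6-2k}$.
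\end{proof}

\end{document}
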